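\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CO}{\mathcal O}
\newcommand{\CU}{\mathcal U}
\newcommand{\CV}{\mathcal V}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\IG}{\mathrm{IG}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
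\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\numberwithin{equation}{section}

\begin{document}

\title{Singularities of two-point curve neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-point curve neighborhood is the union of the rational curves of a fixed degree that meet two opposite Schubert varieties in a flag variety $G/P$. Buch, Chaput, Mihalcea and Perrin proved that these varieties have rational singularities when $G/P$ is cominuscule, and asked whether this holds in general. We show that it does not.

More precisely, the locus of representations of a generalized Kronecker quiver that admit a subrepresentation of a given dimension vector always occurs, up to a smooth factor, as an open subset of a two-point curve neighborhood. This happens in two-step flag varieties, in complete flag varieties, and in symplectic Grassmannians. Consequently, two-point curve neighborhoods need not be normal, Cohen--Macaulay or Du Bois, and their normalizations need not have rational singularities. In symplectic Grassmannians, normality already fails for conics.
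\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Curve neighborhoods and quantum Schubert calculus}
Let $X=G/P$ be a flag variety of a complex semisimple group. Let $\Omega,\Omega'\subset X$ be Schubert varieties for two opposite Borel subgroups, and let $d$ be an effective degree. The three-pointed genus zero stable maps of degree $d$ that send the first two marked points to $\Omega$ and $\Omega'$ form the Gromov--Witten variety $M_d(\Omega,\Omega')$. Its image under the third evaluation map,
\[
\Gamma_d(\Omega,\Omega')=\ev_3\bigl(M_d(\Omega,\Omega')\bigr)\subset X,
\]
is the \emph{two-point curve neighborhood}, also called the projected Gromov--Witten variety. It supports the cycle that defines the coefficient of $q^d$ in the quantum product of $[\Omega]$ and $[\Omega']$.

In many cases these varieties are as well behaved as Schubert varieties. For $d=0$ they are Richardson varieties, which have rational singularities \cite{Bri02}. For $\Omega'=X$ they are Schubert varieties \cite{BCMP13,BM15}. Knutson--Lam--Speyer related two-point curve neighborhoods in Grassmannians to positroid varieties \cite{KLS13}. Buch--Chaput--Mihalcea--Perrin proved that in every cominuscule flag variety they are projected Richardson varieties \cite{BCMP18}, so that they have rational singularities by \cite{BC12,KLS14}. They raised the following two questions for an arbitrary flag variety \cite[\S1]{BCMP18}.
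\begin{enumerate}
\item Does $\Gamma_d(\Omega,\Omega')$ have rational singularities?
\item Is the map $\ev_3:M_d(\Omega,\Omega')\to\Gamma_d(\Omega,\Omega')$ cohomologically trivial?
\end{enumerate}

Outside the cominuscule case, two-point curve neighborhoods have been studied for lines by Li--Mihalcea \cite{LM14}, for incidence varieties by Xu \cite{Xu24}, for the symplectic Grassmannians $\IG(2,2n)$ by Benedetti--Perrin--Xu \cite{BPX24}, and for minimal degrees in type $A$ by Gao--Gao--Gao \cite{GGG26}. In $\IG(2,2n)$ the map $\ev_3$ can be generically two-to-one, so the second question has a negative answer. This concerns the fibers of $\ev_3$ and does not restrict the singularities of its image. In this paper, we answer the first question.

\subsection{Realization of Kronecker loci}
Let $m,a,b\geq1$, $0\le s\le a$ and $0\le t\le b$. The \emph{Kronecker locus} $K_m(a,b;s,t)$ is the closed subvariety of $\Hom(\BC^a,\BC^b)^m$ consisting of the tuples $(\varphi_1,\dots,\varphi_m)$ for which there are subspaces $S\subset\BC^a$ and $T\subset\BC^b$ with
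\[
\dim S=s,\qquad \dim T=t,\qquad \varphi_i(S)\subset T\quad(1\le i\le m).
\]
Thus it parametrizes the representations of the quiver with two vertices and $m$ parallel arrows that have a subrepresentation of dimension vector $(s,t)$.

Our main result is that all these varieties appear in curve neighborhoods. We consider three families of flag varieties: the two-step flag varieties $\Fl(p,r;n)$, the varieties $\Fl(n)$ of complete flags in $\BC^n$, and the Grassmannians $\IG(r,2n)$ of isotropic $r$-planes in a symplectic vector space.

\begin{thmintro}\label{thm:A}
Let $K$ be a Kronecker locus. In each of the three families, there is a two-point curve neighborhood with an open subset isomorphic to the product of $K$ and a smooth variety.
\end{thmintro}

Our approach uses Buch's kernel of a curve in a Grassmannian \cite{Buc03}, which is also the basis of the ``quantum equals classical'' theorems of Buch--Kresch--Tamvakis \cite{BKT03,BKT09}. A general curve through a given point determines a subspace of the tautological fiber at that point. The Schubert varieties $\Omega$ and $\Omega'$ confine this subspace to a Richardson variety. In a two-step flag variety, the degree of the curve imposes a third Schubert condition on it. In a symplectic Grassmannian, the symplectic form supplies a third and a fourth. These conditions can be chosen to say that the subspace is a subrepresentation. The translation between Schubert conditions and subrepresentations is classical; see for instance \cite{DSW07}.

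\subsection{Singularities}
Among the Kronecker loci are the resultant varieties of systems of bilinear forms. Their singularities give the following result.

\begin{thmintro}\label{thm:B}
In each of the three families, each of the following occurs for some two-point curve neighborhood $\Gamma$.
\begin{enumerate}
\item For a given $c\ge1$, the variety $\Gamma$ has a nonnormal point $x$ with
\[
\dim\CO_{\Gamma,x}-\depth\CO_{\Gamma,x}=c-1.
\]
\item For a given nonempty projective scheme $Y$, an open subset of $\Gamma$ has a resolution of singularities with a fiber isomorphic to $Y$. In particular, $\Gamma$ can have any number of branches at a point.
\item The normalization of $\Gamma$ is not Cohen--Macaulay and does not have rational singularities.
\item The variety $\Gamma$ has a hypersurface singularity that is not Du Bois.
\end{enumerate}
\end{thmintro}

Thus the first question has a negative answer. The answer stays negative if we assume that $G$ has type $A$, if we assume that $P$ is maximal, or if we pass to the normalization.

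\subsection{Explicit counterexamples}
The constructions are explicit, and the simplest resultant already gives counterexamples in a wide range of flag varieties.

\begin{thmintro}\label{thm:C}
The following flag varieties contain a nonnormal two-point curve neighborhood.
\begin{enumerate}
\item $\IG(r,2n)$ with $r\ge5$ and $n\ge2r+2$. Here one can take $d=2$, and for $r\ge6$ this curve neighborhood is not Cohen--Macaulay.
\item $\Fl(5,9;13)$, and $\Fl(p,r;n)$ with $p\ge5$, $r-p\ge4$ and $n-r\ge5$.
\item $G/B$, whenever the Dynkin diagram of $G$ has a subdiagram of type $A_{12}$.
\end{enumerate}
\end{thmintro}

We do not claim that these bounds are optimal, and we do not classify the flag varieties in which all two-point curve neighborhoods have rational singularities.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} collects the facts on curve neighborhoods that we need. Section~\ref{sec:kronecker} describes Kronecker loci by Schubert conditions and analyzes bilinear resultants. Sections~\ref{sec:two-step} and~\ref{sec:symplectic} compute open subsets of curve neighborhoods in two-step flag varieties and in symplectic Grassmannians. The three theorems are deduced in Section~\ref{sec:proofs}.

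\section{Preliminaries}\label{sec:prelim}

We work over $\BC$. Closed subsets carry the reduced scheme structure, while fibers of morphisms and zero schemes of sections are taken scheme-theoretically.

\subsection{Two-point curve neighborhoods}
Let $X=G/P$ and let $d\in H_2(X,\BZ)$ be effective. Let $\overline{\mathcal M}_{0,3}(X,d)$ be the Kontsevich space, with evaluation maps $\ev_1,\ev_2,\ev_3$. For opposite Schubert varieties $\Omega$ and $\Omega'$, we have
\[
M_d(\Omega,\Omega')=\ev_1^{-1}(\Omega)\cap\ev_2^{-1}(\Omega').
\]
This space is proper, so $\Gamma_d(\Omega,\Omega')$ is closed in $X$. The following result holds for every flag variety.

\begin{theorem}[{\cite[\S3]{BCMP13}}]\label{thm:irreducible}
The Gromov--Witten variety $M_d(\Omega,\Omega')$ is either empty or an irreducible unirational variety.
\end{theorem}

The next lemma moves examples from one flag variety to another.

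\begin{lemma}\label{lem:change}
Let $\Gamma=\Gamma_d(\Omega,\Omega')$ be a nonempty two-point curve neighborhood in $X$.
\begin{enumerate}
\item Let $\pi:G/Q\to G/P=X$ be the projection, where $B\subset Q\subset P$. Then $\pi^{-1}(\Gamma)$ is a two-point curve neighborhood in $G/Q$.
\item Suppose that $X=P'/B'$ is a fiber of a projection $G'/B'\to G'/P'$, where $B'$ is a Borel subgroup of $G'$. Then $\Gamma$ is a two-point curve neighborhood in $G'/B'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The varieties $\pi^{-1}(\Omega)$ and $\pi^{-1}(\Omega')$ are opposite Schubert varieties. We claim that
\begin{equation}\label{eq:union}
\pi^{-1}(\Gamma)=\bigcup_{\pi_*d'=d}\Gamma_{d'}\bigl(\pi^{-1}(\Omega),\pi^{-1}(\Omega')\bigr).
\end{equation}
Composing stable maps with $\pi$ and stabilizing gives the inclusion $\supset$. Conversely, let $f\in M_d(\Omega,\Omega')$ and let $x\in\pi^{-1}(\ev_3(f))$. Since $\pi$ is proper and Zariski locally trivial, $f$ lifts to $G/Q$ on each irreducible component of its domain. Any two points in a fiber of $\pi$ are joined by a rational curve in that fiber. We use such curves to join the lifts over the nodes, and to join the lift of the third marked point to $x$. The result is a genus zero map which shows that $x$ belongs to the right-hand side of \eqref{eq:union}.

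By Theorem~\ref{thm:irreducible}, $\pi^{-1}(\Gamma)$ is irreducible. A complex variety is not a countable union of proper closed subsets. Hence one term in \eqref{eq:union} equals $\pi^{-1}(\Gamma)$.

(2) The Schubert varieties of $X$ are Schubert varieties of $G'/B'$. The opposite Schubert variety $\Omega'$ is the intersection of $X$ with the opposite Schubert variety $\Omega''\subset G'/B'$ indexed by the same Weyl group element. A connected curve whose degree is the image of $d$ is contracted in $G'/P'$. If it meets $\Omega$, it therefore lies in $X$. Thus $\Gamma_d(\Omega,\Omega'')=\Gamma$.
\end{proof}

\subsection{Kernels of balanced curves}
Let $\CV$ be a rank $r$ subbundle of a trivial bundle $H\otimes\CO_X$. For a map $f:\BP^1\to X$, write $V_\tau\subset H$ for the fiber of $\CV$ at $f(\tau)$. Following \cite{Buc03}, the \emph{kernel} of $f$ is
\[
\bigcap_{\tau\in\BP^1}V_\tau=H^0(\BP^1,f^*\CV)\subset H.
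\]
We regard $f$ as a stable map with marked points $0,\infty,1$, in this order.

Suppose that $\CV$ has degree $-e$ on the class $d$, where $0\le e\le r$. We call a map $f:\BP^1\to X$ of degree $d$ \emph{balanced} if
\[
f^*\CV\cong\CO^{r-e}\oplus\CO(-1)^{e}.
\]
In this case the kernel has dimension $r-e$. Moreover, each summand $\CO(-1)$ is embedded in $H\otimes\CO$ by a vector of linear forms, so that
\begin{equation}\label{eq:span}
V_1\subset V_0+V_\infty.
\end{equation}

\begin{lemma}\label{lem:dense}
Suppose that $M_d(\Omega,\Omega')$ contains a balanced map. Then the points $f(1)$, for balanced $f\in M_d(\Omega,\Omega')$, are dense in $\Gamma_d(\Omega,\Omega')$.
\end{lemma}

\begin{proof}
All summands of $f^*\CV$ have nonpositive degree. So a map with domain $\BP^1$ is balanced if and only if $H^1(\BP^1,f^*\CV)=0$. The balanced maps therefore form an open subset of $M_d(\Omega,\Omega')$, which is dense by Theorem~\ref{thm:irreducible}.
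\end{proof}

\subsection{Richardson varieties in Grassmannians}\label{sec:richardson}
Let $0<k<r$. Let $F_i\subset\BC^r$ be the span of the first $i$ basis vectors, and let $F'_i$ be the span of the last $i$. A Richardson variety in $\Gr(k,r)$ is a nonempty subset of the form
\begin{equation}\label{eq:R}
R=\{S\mid \dim(S\cap F_i)\ge\alpha_i,\ \dim(S\cap F'_i)\ge\alpha'_i\text{ for }0\le i\le r\}.
\end{equation}
Here $\alpha_i=\#(I\cap[1,i])$ and $\alpha'_i=\#(I'\cap[1,i])$ for two $k$-element subsets $I,I'\subset[1,r]$. In particular, $\alpha_0=\alpha'_0=0$ and $\alpha_r=\alpha'_r=k$. The variety $R$ is irreducible. It is projective and stable under the diagonal torus, so it contains a coordinate subspace.

\begin{example}\label{ex:product}
Split the basis into consecutive blocks, so that $\BC^r=\BC^{r_1}\oplus\dots\oplus\BC^{r_q}$. Let $0\le k_l\le r_l$ with $\sum_l k_l=k$. Then
\[
\{S_1\oplus\dots\oplus S_q\mid S_l\in\Gr(k_l,r_l)\}
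\]
is a Richardson variety. Indeed, it is defined by the conditions
\[
\dim(S\cap F_{r_1+\dots+r_l})\ge k_1+\dots+k_l,\qquad
\dim(S\cap F'_{r_{l+1}+\dots+r_q})\ge k_{l+1}+\dots+k_q
\]
for $1\le l<q$.
\end{example}

\section{Kronecker loci and their singularities}\label{sec:kronecker}

\subsection{Incidence loci}
We first introduce the varieties that arise directly from curves.

\begin{definition}
Let $R\subset\Gr(k,r)$ be a Richardson variety. Let $0<p<r$ and $0\le j,j'\le\min(p,k)$. Define closed subsets of $\Gr(p,r)$ and $\Gr(p,r)^2$ by
\begin{align*}
Z(R;p,j)&=\{U\mid \dim(U\cap S)\ge j\text{ for some }S\in R\},\\
Z(R;p,j,j')&=\{(U,U')\mid \dim(U\cap S)\ge j,\ \dim(U'\cap S)\ge j'\text{ for some }S\in R\}.
\end{align*}
\end{definition}

Both sets are nonempty, and $Z(R;p,j,0)=Z(R;p,j)\times\Gr(p,r)$.

If $s=0$ or $t=b$, then $K_m(a,b;s,t)$ is an affine space. We exclude these trivial cases in the next lemma.

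\begin{lemma}\label{lem:kronecker}
Let $K=K_m(a,b;s,t)$ with $s>0$ and $t<b$.
\begin{enumerate}
\item Let $e,e'\ge0$, and set
\[
p=a+b+e,\quad r=p+mb+e',\quad j=s+t,\quad k=j+mt+e'.
\]
Then $p-j\le r-k$. There is a Richardson variety $R\subset\Gr(k,r)$ such that an open subset of $Z(R;p,j)$ is isomorphic to the product of $K$ and a smooth variety.
\item Suppose that $m=2$. There is a Richardson variety $R\subset\Gr(s+t,a+b)$ such that an open subset of $Z(R;a,s,s)$ is isomorphic to $K$.
\end{enumerate}
In both cases, the open subset lies in a standard affine chart of the ambient Grassmannian, or product of Grassmannians.
\end{lemma}

\begin{proof}
(1) We have $r-k=p-j+m(b-t)$, which gives the inequality. Write $\BC^r=N\oplus N'$ with
\[
N=\BC^a\oplus\BC^b\oplus\BC^e,\qquad N'=(\BC^b)^{m}\oplus\BC^{e'}.
\]
By Example~\ref{ex:product}, the subspaces
\[
S=(S_0\oplus T_0\oplus0)\oplus(T_1\oplus\dots\oplus T_m\oplus\BC^{e'})
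\]
with $\dim S_0=s$ and $\dim T_i=t$ form a Richardson variety $R$.

Let $U$ be the graph of a linear map $\Phi:N\to N'$. Since $\dim(S\cap N)=j$, we have $\dim(U\cap S)\ge j$ if and only if $\Phi(S\cap N)\subset S\cap N'$. Let $\psi_i:\BC^a\to\BC^b$ and $\gamma_i:\BC^b\to\BC^b$ be the blocks of $\Phi$ from the first two summands of $N$ to the $i$th summand of $N'$. The condition becomes
\[
\psi_i(S_0)\subset T_i,\qquad\gamma_i(T_0)\subset T_i\qquad(1\le i\le m).
\]
Restrict to the open set where every $\gamma_i$ is invertible. There the condition forces $T_i=\gamma_i(T_0)$. Hence $U\in Z(R;p,j)$ if and only if $(\gamma_i^{-1}\psi_i)_i\in K$. The other blocks of $\Phi$ are arbitrary. So this open subset of $Z(R;p,j)$ is the product of $K$, $(\GL_b)^m$ and an affine space.

(2) Take $R=\Gr(s,a)\times\Gr(t,b)$, and let $U,U'$ be the graphs of two maps $\varphi_1,\varphi_2:\BC^a\to\BC^b$. By the same argument, $(U,U')\in Z(R;a,s,s)$ if and only if $(\varphi_1,\varphi_2)\in K$.
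\end{proof}

\subsection{Bilinear resultants}\label{sec:resultants}
Let $a,b\ge2$, and set $\Pi=\BP^{a-1}\times\BP^{b-1}$ and $\delta=\dim\Pi$. Let $W=H^0(\Pi,\CO(1,1))$ be the space of bilinear forms. For $c\geq1$ and $m=\delta+c$, define
\[
\Res(a,b,m)=\{\varphi\in W^m\mid \varphi_1,\dots,\varphi_m\text{ have a common zero in }\Pi\}.
\]
Viewing bilinear forms as linear maps, we have
\begin{equation}\label{eq:res1}
\Res(a,b,m)\cong K_m(a,b;1,b-1).
\end{equation}
For $a=b=2$, we can also write $\varphi(x,y)=(x_0A_0+x_1A_1)y$ with $m\times2$ matrices $A_0,A_1$. There is a common zero if and only if $A_0y$ and $A_1y$ are linearly dependent for some $y\ne0$. Using these matrices or their transposes, we get
\begin{equation}\label{eq:res2}
\Res(2,2,m)\cong K_2(2,m;1,1)\cong K_2(m,2;m-1,1).
\end{equation}

For $c=1$, the resultant is a hyperdeterminant of boundary format \cite[Chapter~14]{GKZ94}. Singularities of hyperdeterminants were studied by Weyman--Zelevinsky \cite{WZ96}. Part (2) of the next proposition is a version of Reineke's observation that every projective variety is a quiver Grassmannian \cite{Rei13}. We give direct proofs of the properties that we need.

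\begin{proposition}\label{prop:resultant}
The resultant varieties have the following properties.
\begin{enumerate}
\item For every $c\ge1$, the variety $\Res(2,2,c+2)$ has a nonnormal point at which dimension minus depth equals $c-1$.
\item Every nonempty projective scheme $Y$ is a fiber of a resolution of some $\Res(a,a,m)$ with $c\geq 2$.
\item The normalization of some $\Res(a,a,m)$ is not Cohen--Macaulay and does not have rational singularities.
\item The variety $\Res(4,4,7)$ is a hypersurface in $\BC^{112}$ of multiplicity $140$ at the origin.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $K=\Res(a,b,m)$ and consider the projective surjection
\[
\pi:\widetilde K=\{(\varphi,\xi)\in W^m\times\Pi\mid\varphi(\xi)=0\}\longrightarrow K.
\]
Its fiber over $\varphi$ is the zero scheme of $\varphi$. The variety $\widetilde K$ is a vector bundle over $\Pi$, so it is smooth and irreducible of dimension $mab-c$. Since $\CO(1,1)$ is very ample, the triples $(\varphi,\xi,\xi')$ with $\xi\ne\xi'$ and $\varphi(\xi)=\varphi(\xi')=0$ form a vector bundle over the complement of the diagonal in $\Pi^2$. Its total space has dimension $mab-2c$. Hence
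\begin{equation}\label{eq:double}
\text{the fibers of $\pi$ with more than one point fill a set of codimension $\ge c$ in $\widetilde K$.}
\end{equation}
In particular, $\pi$ is a resolution of singularities, and $K$ has codimension $c$ in $W^m$. We factor $\pi=\nu\circ\tilde\pi$, where $\nu:K^\nu\to K$ is the normalization.

(1) Take $\varphi=(x_0y_1,x_1y_0,0,\dots,0)$. Its zero scheme consists of two reduced points $\xi_1,\xi_2$. So $\pi$ is an immersion at both points of the fiber, and the analytic germ of $K$ at $\varphi$ is the union of two smooth germs. Their tangent spaces are
\[
\{\psi\in W^m\mid\psi(\xi_i)\in\operatorname{im}d_{\xi_i}\varphi\},\qquad i=1,2.
\]
Evaluation at $\xi_1$ and $\xi_2$ maps $W^m$ onto $\BC^m\oplus\BC^m$. Hence the two germs meet transversally in $W^m$, and the germ of $K$ is that of
\[
\bigl((\BC^c\times0)\cup(0\times\BC^c)\bigr)\times\BC^g,\qquad g=4m-2c.
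\]
This is not normal. Let $\CO_1,\CO_2,\CO_{12}$ be the local rings of the two components and of their intersection. The exact sequence
\[
0\to\CO\to\CO_1\oplus\CO_2\to\CO_{12}\to0
\]
shows that the local ring $\CO$ of the union has depth $g+1$. Its dimension is $g+c$.

(2) After a sufficiently high Veronese embedding, $Y\subset\BP^{a-1}$ is cut out as a scheme by quadrics, with $a\ge2$; see \cite{Mum70}. The forms $x_iy_l-x_ly_i$ cut out the diagonal of $\BP^{a-1}\times\BP^{a-1}$. Together with the polarizations of the quadrics, they have zero scheme $Y$. We append zero forms until $c\ge2$.

(3) Apply (2) to a smooth projective curve $Y$ of positive genus, and let $\varphi$ be the resulting point of $K$. Over a neighborhood of $\varphi$, the fibers of $\pi$ have dimension at most one. So $R^2\pi_*$ vanishes there on coherent sheaves, and
\[
(R^1\pi_*\CO_{\widetilde K})_\varphi\longrightarrow H^1(Y,\CO_Y)
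\]
is surjective. Since $\nu$ is finite, we obtain $R^1\tilde\pi_*\CO_{\widetilde K}\ne0$. Thus $K^\nu$ does not have rational singularities.

By \eqref{eq:double} and Zariski's main theorem, $\tilde\pi$ is an isomorphism outside subsets of codimension at least two in $\widetilde K$ and in $K^\nu$. Hence $\tilde\pi_*\omega_{\widetilde K}=\omega_{K^\nu}$. By Kempf's criterion \cite[\S5.1]{KM98}, a normal Cohen--Macaulay variety with this property has rational singularities. Therefore $K^\nu$ is not Cohen--Macaulay.

(4) For $c=1$, the variety $K$ is the cone over a hypersurface in $\BP(W^m)$. Let $\eta$ be the hyperplane class of $\BP(W^m)$, and let $\zeta=c_1(\CO(1,1))$. Since $\pi$ is birational, the class of this hypersurface is the pushforward of $(\eta+\zeta)^m$ from $\BP(W^m)\times\Pi$. Its degree is thus
\[
m\int_\Pi\zeta^\delta=m\binom{\delta}{a-1}.
\]
For $(a,b,m)=(4,4,7)$, this equals $140$, while $\dim W^m=112$.
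\end{proof}

\section{Two-step flag varieties}\label{sec:two-step}

\subsection{The construction}
Fix $R\subset\Gr(k,r)$ as in \eqref{eq:R}, and set $e=r-k$. Fix integers
\[
0<p<r,\qquad 0\le j\le\min(p,k),\qquad p-j\le e,\qquad h\ge e.
\]
Set $n=r+h$ and
\[
X=\Fl(p,r;n)=\{U\subset V\subset\BC^n\mid\dim U=p,\ \dim V=r\}.
\]
Let $\CU\subset\CV$ be the tautological bundles. Let $d=(p-j,e)$ be the degree on which they have degrees $-(p-j)$ and $-e$.

Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis. Let $E_i$ be the span of the first $i$ basis vectors, and $E'_i$ the span of the last $i$. We define opposite Schubert varieties by
\begin{align*}
\Omega&=\{(U,V)\mid\dim(V\cap E_{h+i})\ge e+\alpha_i\text{ for }0\le i\le r\},\\
\Omega'&=\{(U,V)\mid\dim(V\cap E'_{h+i})\ge e+\alpha'_i\text{ for }0\le i\le r\}.
\end{align*}

Consider the open subset
\[
\Sigma=\{V\in\Gr(r,n)\mid V\cap\<\epsilon_{i+1},\dots,\epsilon_{i+h}\>=0\text{ for }0\le i\le r\}.
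\]
For $V\in\Sigma$ and $1\le i\le r$, the space $V\cap\<\epsilon_i,\dots,\epsilon_{i+h}\>$ is a line. It has a unique generator of the form
\begin{equation}\label{eq:band}
v_i=\epsilon_i+c_{i,i+1}\epsilon_{i+1}+\dots+c_{i,i+h}\epsilon_{i+h},\qquad c_{i,i+h}\ne0.
\end{equation}
The vectors $v_1,\dots,v_r$ form a basis of $V$, depending regularly on $V$. Conversely, any $r$ vectors as in \eqref{eq:band} span a point of $\Sigma$. Indeed, the first and last nonzero coordinates of a nontrivial linear combination are at least $h$ positions apart.

We use this basis to identify $V$ with $\BC^r$. Then
\begin{equation}\label{eq:flags}
V\cap E_{h+i}=F_i,\qquad V\cap E'_{h+i}=F'_i,
\end{equation}
and the preimage $X^\circ\subset X$ of $\Sigma$ is identified with $\Sigma\times\Gr(p,r)$.

The main result of this section is the following.

\begin{theorem}\label{thm:two-step}
We have $\Gamma_d(\Omega,\Omega')\cap X^\circ=\Sigma\times Z(R;p,j)$.
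\end{theorem}

\subsection{Construction of curves}
We first prove a genericity statement. For $(V,S)\in\Sigma\times R$, we regard $S$ as a subspace of $V$.

\begin{lemma}\label{lem:generic}
The pairs $(V,S)$ with $S+E_h+E'_h=\BC^n$ form a dense open subset of $\Sigma\times R$.
\end{lemma}

\begin{proof}
The condition is open and $\Sigma\times R$ is irreducible, so it suffices to find one such pair. If $h\ge r$, then $E_h+E'_h=\BC^n$. Suppose that $h<r$. Then $\epsilon_{h+1},\dots,\epsilon_r$ give a basis of $\BC^n/(E_h+E'_h)$, and $r-h\le k$.

Take a coordinate subspace $S=\<v_{i_1},\dots,v_{i_k}\>$ in $R$, with $i_1<\dots<i_k$. We have $l\le i_l\le e+l$, and hence $i_l\le h+l\le i_l+h$. Consider the square matrix of the coefficients of $\epsilon_{h+1},\dots,\epsilon_r$ in $v_{i_1},\dots,v_{i_{r-h}}$. By \eqref{eq:band}, each diagonal entry is either $1$ or one of the independent variables $c_{i,l}$. Each row has at most one entry equal to $1$, and its other nonzero entries are distinct variables that occur in no other row. So the diagonal term of the determinant does not cancel. The determinant is therefore nonzero for general $V\in\Sigma$.
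\end{proof}

\begin{lemma}\label{lem:curve}
Let $(V,S)$ be as in Lemma~\ref{lem:generic}. Let $U\subset V$ be a $p$-dimensional subspace with $\dim(U\cap S)=j$. Then there is a map $f\in M_d(\Omega,\Omega')$, balanced with respect to $\CV$, such that $f(1)=(U,V)$.
\end{lemma}

\begin{proof}
Both $E_h$ and $E'_h$ are complements to $V$. So there is an isomorphism $\theta:E_h\to E'_h$ with $a+\theta(a)\in V$ for all $a\in E_h$. The vectors $a+\theta(a)$ fill $V\cap(E_h+E'_h)$. By assumption, this space surjects onto $V/S$. Hence there is an $e$-dimensional subspace $A\subset E_h$ such that
\[
V=S\oplus\{a+\theta(a)\mid a\in A\}.
\]
The space $S+A+\theta(A)=V\oplus A$ has dimension $k+2e$, so the sum $S+A+\theta(A)$ is direct.

Set $J=U\cap S$. A complement to $J$ in $U$ has a basis of the form $s_l+a_l+\theta(a_l)$, $1\le l\le p-j$, where $s_l\in S$ and the $a_l\in A$ are linearly independent. For $\tau=\tau_1/\tau_0\in\BP^1$, define
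\begin{align*}
V_\tau&=S\oplus\{\tau_0a+\tau_1\theta(a)\mid a\in A\},\\
U_\tau&=J\oplus\<\tau_0(s_l+a_l)+\tau_1\theta(a_l)\mid1\le l\le p-j\>.
\end{align*}
For every $\tau$, these are subspaces of dimensions $r$ and $p$, and $U_\tau\subset V_\tau$. We obtain a map $f:\BP^1\to X$ with $f(1)=(U,V)$ and
\[
f^*\CU\cong\CO^j\oplus\CO(-1)^{p-j},\qquad f^*\CV\cong\CO^k\oplus\CO(-1)^e.
\]
Finally, $V_0=S\oplus A$ and $V_\infty=S\oplus\theta(A)$. Since $S\in R$, it follows from \eqref{eq:flags} that $f(0)\in\Omega$ and $f(\infty)\in\Omega'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two-step}]
Consider the variety of quadruples $(V,S,J,U)$ with $(V,S)\in\Sigma\times R$, $\dim J=j$, $\dim U=p$, $J\subset S$ and $J\subset U\subset V$. It is a tower of Grassmann bundles over $\Sigma\times R$, so it is irreducible. It surjects onto $\Sigma\times Z(R;p,j)$. The condition $U\cap S=J$ is open, and it is nonempty because $p-j\le e$. By Lemmas~\ref{lem:generic} and~\ref{lem:curve}, a dense subset of $\Sigma\times Z(R;p,j)$ lies in the closed set $\Gamma_d(\Omega,\Omega')$. This proves the inclusion $\supset$. It also shows that $M_d(\Omega,\Omega')$ contains a balanced map.

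For the other inclusion, note that $\Sigma\times Z(R;p,j)$ is closed in $X^\circ$. By Lemma~\ref{lem:dense}, it suffices to consider a point $f(1)=(U,V)\in X^\circ$ with $f\in M_d(\Omega,\Omega')$ balanced. Let $S\subset V$ be the kernel of $f$. It has codimension $e$ in $V_0$. Hence
\[
\dim(S\cap F_i)=\dim(S\cap E_{h+i})\ge\dim(V_0\cap E_{h+i})-e\ge\alpha_i.
\]
Using $V_\infty$, we get $\dim(S\cap F'_i)\ge\alpha'_i$ in the same way. Thus $S\in R$.

The space $H^0(\BP^1,f^*\CU)$ is contained in $U\cap S$. By Riemann--Roch, it has dimension at least $p-(p-j)=j$. Therefore $U\in Z(R;p,j)$.
\end{proof}

\section{Symplectic Grassmannians}\label{sec:symplectic}

\subsection{The Schubert varieties}
Fix $R\subset\Gr(k,r)$ as in \eqref{eq:R}, and fix integers
\[
0<p<r,\qquad0\le j,j'\le\min(p,k),\qquad n\ge2r+p.
\]
Let $H=L\oplus L'$ be a symplectic space with form $\omega$. Here $L$ and $L'$ are Lagrangian subspaces with bases $\epsilon_1,\dots,\epsilon_n$ and $\epsilon'_1,\dots,\epsilon'_n$ such that $\omega(\epsilon_i,\epsilon'_l)=\delta_{il}$. We write
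\[
v=v_L+v_{L'}=\sum_ix_i(v)\epsilon_i+\sum_iy_i(v)\epsilon'_i.
\]
The subspaces $E_i=\<\epsilon_1,\dots,\epsilon_i\>$ and $E'_i=\<\epsilon'_1,\dots,\epsilon'_i\>$, together with their orthogonal complements, form two opposite isotropic flags.

Let $X=\IG(r,2n)$, with tautological bundle $\CV$. We identify $H_2(X,\BZ)$ with $\BZ$ by the Pl\"ucker degree. Let $\Omega\subset X$ be defined by the conditions
\begin{equation}\label{eq:Omega}
\dim(V\cap E_{n-r+i})\ge\alpha_i\quad(0\le i\le r),\qquad\dim(V\cap E_p^\perp)\ge r-p+j,
\end{equation}
and let $\Omega'\subset X$ be defined by
\begin{equation}\label{eq:Omega'}
\dim(V\cap E'_{n-r+i})\ge\alpha'_i\quad(0\le i\le r),\qquad\dim\bigl(V\cap (E'_p)^\perp\bigr)\ge r-p+j'.
\end{equation}

These are opposite Schubert varieties. Indeed, a Schubert variety of $\Gr(r,2n)$ for an isotropic flag meets $X$ in a Schubert variety whenever no two elements of its index set add up to $2n+1$; see \cite[\S4]{BKT09}. The conditions \eqref{eq:Omega} define a Schubert variety of $\Gr(r,2n)$ whose index set lies in
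\[
[n-r+1,n]\cup[2n-r-p+1,2n].
\]
No two elements of this set add up to $2n+1$, because $r+p\le n-r$. The same applies to \eqref{eq:Omega'}.

\subsection{Coordinates on an open subset}
Every $V\in X$ carries the bilinear form
\[
\beta(v,w)=\omega(v_L,w)=\sum_ix_i(v)y_i(w).
\]
It is symmetric, since $\beta(v,w)-\beta(w,v)=\omega(v,w)=0$. For $D\subset V$, we write $D^\beta\subset V$ for the orthogonal complement of $D$ with respect to $\beta$.

Suppose that $x_{n-r+1},\dots,x_n$ restrict to coordinates on $V$. In these coordinates, the functionals $x_i|_V$ and $y_i|_V$ are the rows of two $n\times r$ matrices. Divide the rows into consecutive blocks of sizes $p$, $r$, $n-2r-p$ and $r$. Denote the blocks by $\mathbf x_1,\dots,\mathbf x_4$ and $\mathbf y_1,\dots,\mathbf y_4$, so that $\mathbf x_4$ is the identity matrix. The matrix of $\beta$ is
\begin{equation}\label{eq:beta}
\beta=\mathbf x_1^{T}\mathbf y_1+\mathbf x_2^{T}\mathbf y_2+\mathbf x_3^{T}\mathbf y_3+\mathbf y_4,
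\end{equation}
and the symmetry of this matrix is equivalent to the isotropy of $V$.

Let $X^\circ\subset X$ be the open subset where, in addition, $\beta$, $\mathbf y_2$ and $\mathbf y_4$ are invertible, and the two complete flags
\begin{equation}\label{eq:flags2}
F_i=\{v\in V\mid v_L\in E_{n-r+i}\},\qquad F'_i=\{v\in V\mid v_{L'}\in E'_{n-r+i}\}
\end{equation}
in $V$ are opposite. The last requirement is a nonempty open condition on $\mathbf y_4$. Since $\mathbf y_2$ is invertible, \eqref{eq:beta} determines $\mathbf x_2$ from $\beta$ and the other blocks. Hence
\[
X^\circ\cong\Sigma\times\{(\mathbf x_1,\mathbf y_1)\},\qquad\Sigma=\{(\beta,\mathbf y_2,\mathbf x_3,\mathbf y_3,\mathbf y_4)\}.
\]
Here $\Sigma$ is an open subset of an affine space, in which $\beta$ ranges over all invertible symmetric matrices independently of the other coordinates.

For $V\in X^\circ$, let $v_i$ be the generator of the line $F_i\cap F'_{r-i+1}$ with $x_{n-r+i}(v_i)=1$. We identify $V$ with $\BC^r$ by the basis $v_1,\dots,v_r$. Then the flags \eqref{eq:flags2} become the flags of \S\ref{sec:richardson}. The change of basis depends only on $\mathbf y_4$. Define vectors $u_i,u'_i\in V=\BC^r$ by
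\[
\beta(u_i,-)=y_i|_V,\qquad\beta(u'_i,-)=x_i|_V\qquad(1\le i\le p).
\]
Over each point of $\Sigma$, the tuples $u=(u_i)$ and $u'=(u'_i)$ are obtained from $\mathbf y_1$ and $\mathbf x_1$ by an invertible linear substitution. Let $\St$ be the variety of linearly independent $p$-tuples in $\BC^r$. We obtain an open subset
\[
X^{\circ\circ}\cong\Sigma\times\St\times\St
\]
of $X$. On it we write $U=\<u\>$ and $U'=\<u'\>$. By definition,
\begin{equation}\label{eq:perp}
V\cap E_p^\perp=U^\beta,\qquad V\cap(E'_p)^\perp=(U')^\beta.
\end{equation}

\subsection{The curve neighborhood}
Let $\widehat Z\subset\St\times\St$ be the preimage of $Z(R;p,j,j')$. The main result of this section is the following.

\begin{theorem}\label{thm:symplectic}
We have $\Gamma_k(\Omega,\Omega')\cap X^{\circ\circ}=\Sigma\times\widehat Z$.
\end{theorem}

We first translate the Schubert conditions. For $V\in X^{\circ\circ}$, the nondegeneracy of $\beta$ implies that $V\cap L=V\cap L'=0$. So the projections to $L$ and to $L'$ are injective on $V$. For $D\subset V$, we denote the two images of $D$ by $D_L$ and $D_{L'}$.

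\begin{lemma}\label{lem:translate}
Let $V\in X^{\circ\circ}$, and let $D\subset V$ have dimension $k$. Then
\[
V_0=D^\beta\oplus D_L,\qquad V_\infty=D^\beta\oplus D_{L'}
\]
are points of $X$. We have $V_0\in\Omega$ and $V_\infty\in\Omega'$ if and only if
\begin{equation}\label{eq:four}
D\in R,\qquad\dim(D\cap U)\ge j,\qquad\dim(D\cap U')\ge j'.
\end{equation}
\end{lemma}

\begin{proof}
Both sums are direct and have dimension $r$. For $v\in D$ and $w\in D^\beta$, we have $\omega(v_L,w)=\beta(v,w)=0$. Since $\omega(v,w)=0$, we also have $\omega(v_{L'},w)=0$. Thus $V_0$ and $V_\infty$ are isotropic.

Since $V_0\cap L=D_L$, we have
\[
\dim(V_0\cap E_{n-r+i})=\dim(D\cap F_i).
\]
Since $D_L\subset E_p^\perp$, equation \eqref{eq:perp} gives $V_0\cap E_p^\perp=(D+U)^\beta\oplus D_L$. Hence
\[
\dim(V_0\cap E_p^\perp)=r-\dim(D+U)+k=r-p+\dim(D\cap U).
\]
The same formulas hold for $V_\infty$, with $E'$, $F'$ and $U'$ in place of $E$, $F$ and $U$. The statement follows by comparing with \eqref{eq:Omega} and \eqref{eq:Omega'}.
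\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symplectic}]
Fix $(u,u')\in\widehat Z$, and choose $D\subset\BC^r$ satisfying \eqref{eq:four}. The form $\beta$ is nondegenerate on $D$ over a dense open subset of $\Sigma$. Take a point of this subset, and let $V\in\Sigma\times\{(u,u')\}$ be the corresponding point of $X$. Then $V=D^\beta\oplus D$. The form $\omega$ is nondegenerate on $D_L\oplus D_{L'}$, and $D^\beta$ is $\omega$-orthogonal to this space. So the sum $D^\beta+D_L+D_{L'}$ is direct. For $\tau=\tau_1/\tau_0\in\BP^1$, set
\[
V_\tau=D^\beta\oplus\{\tau_0v_L+\tau_1v_{L'}\mid v\in D\}.
\]
This subspace has dimension $r$. It is isotropic, because
\[
\omega(\tau_0v_L+\tau_1v_{L'},\tau_0w_L+\tau_1w_{L'})=\tau_0\tau_1\bigl(\beta(v,w)-\beta(w,v)\bigr)=0.
\]
We obtain a balanced map of degree $k$ with $V_1=V$. By Lemma~\ref{lem:translate}, it belongs to $M_k(\Omega,\Omega')$. Taking the closure, we see that $\Gamma_k(\Omega,\Omega')$ contains all of $\Sigma\times\{(u,u')\}$. This proves the inclusion $\supset$.

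By Lemma~\ref{lem:dense}, it remains to consider a balanced map $f\in M_k(\Omega,\Omega')$ with $V=f(1)\in X^{\circ\circ}$. Let $S\subset V$ be its kernel, which has dimension $r-k$. Set $A=V_0\cap L$ and $A'=V_\infty\cap L'$. The conditions with $i=r$ in \eqref{eq:Omega} and \eqref{eq:Omega'} say that $A$ and $A'$ have dimension at least $k$. Both meet $S$ trivially. Hence they have dimension exactly $k$, and
\[
V_0=S\oplus A,\qquad V_\infty=S\oplus A'.
\]

Set $D=V\cap(A\oplus A')$. By \eqref{eq:span}, we have $V=S+D$, so $\dim D\ge k$. The projections to $L$ and $L'$ embed $D$ in $A$ and in $A'$. Therefore $\dim D=k$, $A=D_L$ and $A'=D_{L'}$. Since $V_0$ is isotropic, we have $\beta(D,S)=\omega(A,S)=0$. Comparing dimensions gives $S=D^\beta$. By Lemma~\ref{lem:translate}, $D$ satisfies \eqref{eq:four}. Thus $V\in\Sigma\times\widehat Z$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

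\subsection{Realization and singularities}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $K$ is an affine space, we take $\Gamma_0(X,X)=X$ for a flag variety $X$ of large dimension, and use its open Schubert cell. Otherwise, choose $R$, $p$ and $j$ by Lemma~\ref{lem:kronecker}(1).

The statement for two-step flag varieties follows from Theorem~\ref{thm:two-step}. The projection $\Fl(n)\to\Fl(p,r;n)$ is trivial over the open set used there, because $\CU$, $\CV/\CU$ and $\BC^n/\CV$ are trivial over the product of $\Sigma$ and an affine chart of $\Gr(p,r)$. So the statement for complete flag varieties follows from Lemma~\ref{lem:change}(1).

For symplectic Grassmannians, we apply Theorem~\ref{thm:symplectic} with $j'=0$. The statement follows because the bundle $\St\to\Gr(p,r)$ is trivial over an affine chart.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By \eqref{eq:res1} and Theorem~\ref{thm:A}, for every resultant variety $K$ there is a smooth variety $\Sigma$ such that $K\times\Sigma$ is open in a two-point curve neighborhood in the given family. Taking the product with $\Sigma$ commutes with normalization. It does not affect normality, rationality of singularities, the difference between dimension and depth, or the fibers of a resolution. Hence (1), (2) and (3) follow from the corresponding parts of Proposition~\ref{prop:resultant}. In (2), the number of branches at the point under $Y$ is the number of connected components of $Y$, by Zariski's main theorem.

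For (4), take $K=\Res(4,4,7)$. By Proposition~\ref{prop:resultant}(4), the exceptional divisor of the blow-up of $0\times\Sigma$ has log discrepancy $112-140<0$ for the pair $(\BC^{112}\times\Sigma,K\times\Sigma)$. So this pair is not log canonical. A reduced hypersurface in a smooth variety is Du Bois if and only if the corresponding pair is log canonical; see \cite[\S6]{KS11}. Thus $K\times\Sigma$ is not Du Bois.
\end{proof}

\subsection{The explicit examples}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(1) Set $m=r-2\ge3$. By \eqref{eq:res2}, we have $\Res(2,2,m)\cong K_2(2,m;1,1)$. Lemma~\ref{lem:kronecker}(2) realizes this variety as an open subset of $Z(R;2,1,1)$, with $R\subset\Gr(2,r)$. Theorem~\ref{thm:symplectic} applies with $k=p=2$ for every $n\ge2r+2$. The statement now follows from Proposition~\ref{prop:resultant}(1) with $c=r-4$.

(2) We use the presentation $\Res(2,2,3)\cong K_2(3,2;2,1)$ from \eqref{eq:res2}. For $e,e'\geq0$, Lemma~\ref{lem:kronecker}(1) gives
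\[
p=5+e,\qquad r-p=4+e',\qquad j=3,\qquad r-k=p-1.
\]
By Theorem~\ref{thm:two-step} and Proposition~\ref{prop:resultant}(1), $\Fl(p,r;n)$ contains a nonnormal two-point curve neighborhood whenever $p\ge5$, $r-p\ge4$ and $n-r\ge p-1$. The smallest case is $\Fl(5,9;13)$, with degree $(2,4)$. The isomorphism $\Fl(p,r;n)\cong\Fl(n-r,n-p;n)$ preserves pairs of opposite Schubert varieties and exchanges $p$ with $n-r$. This gives the remaining cases.

(3) By (2) and Lemma~\ref{lem:change}(1), there is such an example in $\Fl(13)$. The variety $\Fl(13)$ is a fiber of $G/B\to G/P$, where $P$ corresponds to the subdiagram of type $A_{12}$. So Lemma~\ref{lem:change}(2) applies.
\end{proof}

\begin{example}
The smallest case of Theorem~\ref{thm:C}(1) is $X=\IG(5,24)$, of dimension $85$. The two Schubert varieties are
\begin{align*}
\Omega&=\{V\mid V\cap E_9\ne0,\ \dim(V\cap E_{12})\ge2,\ \dim(V\cap E_2^\perp)\ge4\},\\
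\Omega'&=\{V\mid V\cap E'_{10}\ne0,\ \dim(V\cap E'_{12})\ge2,\ \dim(V\cap(E'_2)^\perp)\ge4\}.
\end{align*}
The conics meeting $\Omega$ and $\Omega'$ sweep out a hypersurface. On an open subset of $X$, its equation is the $2\times2\times3$ hyperdeterminant, and two of its branches cross along a subvariety of codimension two in $X$.
\end{example}

\end{document}
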